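\documentclass[11pt]{amsart}

\usepackage{amsthm, amsfonts, amssymb}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\numberwithin{equation}{section}

\newcommand{\z}{\mathbb{Z}}
\newcommand{\q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\se}{\subseteq}
\newcommand{\arr}{\rightarrow}
\newcommand{\larr}{\longrightarrow}
\newcommand{\mtxx}[4]{\begin{pmatrix} #1 & #2\\ #3 & #4\end{pmatrix}}

\begin{document}

\title[A short computation of the Schur multiplier]
{A short computation of the second integral homology of $\SL_2(\z[1/n])$}
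\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this article, we give a short proof of the theorem of Mirzaii, Ramos and Verissimo
which determines $H_2(\SL_2(\z[1/n]),\z)$ whenever $n$ has a prime factor among $2$, $3$,
$5$, $7$ and $13$. We show that, for such $n$, a homology class is determined by its Euler
number and its residues at the primes dividing $n$, and we read off the group from these
invariants. Besides textbook facts on group homology and the modular group, the proof uses
only Ihara's amalgam and the congruence subgroup property.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section*{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The groups $\SL_2(\z[1/n])$ are among the most basic $S$-arithmetic groups. Their second
homology governs their central extensions, and it is tied both to the group $K_2(\q)$ and
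to modular forms of weight two. The ring $\z[1/n]$ depends only on the primes dividing $n$,
so we take $n$ square-free throughout.

The group $H_2(\SL_2(\z[1/n]),\z)$ was found for prime $n$ by Adem and Naffah \cite{AN},
for most $n\leq 50$ by a machine computation of Bui and Ellis \cite{BE}, and for the
multiples of $6$ by Hutchinson \cite{H}, who compared it with the unstable $K_2$ of $\q$.
Using all three results, Mirzaii, Ramos and Verissimo \cite[Theorem A]{MRV} obtained the
following theorem. Our purpose is to give a direct proof of it (see Theorem~\ref{main}).

\begin{thmA}
Let $n$ be a square-free positive integer with a prime factor in $\{2,3,5,7,13\}$.
\par {\rm (i)} If $n$ is even, then
\[
H_2(\SL_2(\z[1/n]),\z)\simeq \z\oplus\bigoplus_{p\mid (n/2)}\z/(p-1).
\]
\par {\rm (ii)} If $n$ is odd, let $r$ be any prime factor of $n$ for which the power of
$2$ dividing $r-1$ is least. Then
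\[
H_2(\SL_2(\z[1/n]),\z)\simeq \z\oplus\z/((r-1)/2)\oplus\bigoplus_{p\mid (n/r)}\z/(p-1).
\]
\end{thmA}

In \cite{MRV} the answer is listed in five cases, according to the least prime
$q\in\{2,3,5,7,13\}$ that divides $n$. The case $q=2$ is (i). For $q=3$ or $7$, take $r=q$
in (ii). For $q=5$ or $13$, take $r=q$ if all prime factors of $n$ are $1$ modulo $4$.
Otherwise take any prime factor $r\equiv 3\pmod 4$; the summand with $p=q$ is then the
group $\z/4$ or $\z/12$ of that list.

We work with two kinds of invariants of a homology class. The universal cover of
$\SL_2(\R)$ gives the \emph{Euler number} $e\in\z$. For each prime $p\mid n$, a
Mayer--Vietoris boundary map gives a \emph{residue} $\delta_p\in\F_p^\times$. Theorem A
follows quickly from two statements about these invariants. The first describes the effect
of inverting odd primes (see Theorem~\ref{loc}).

\begin{thmB}
Let $n$ be square-free, and let $m>1$ be a divisor of $n$ with $n/m$ odd. Then the
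residues give an exact sequence
\[
H_2(\SL_2(\z[1/m]),\z)\arr H_2(\SL_2(\z[1/n]),\z)\arr\prod_{p\mid (n/m)}\F_p^\times\arr 1.
\]
\end{thmB}

The second concerns the five special primes (see Theorem~\ref{base}).

\begin{thmC}
Let $q\in\{2,3,5,7,13\}$. Then $e:H_2(\SL_2(\z[1/q]),\z)\arr\z$ is surjective, and
$\delta_q$ maps its kernel isomorphically onto the group of squares in $\F_q^\times$.
\end{thmC}

The main saving comes from Theorem C. The invariants $e$ and $\delta_q$ of a class do not
change when more primes are inverted. Hence Theorems B and C identify the kernel of $e$ on
$H_2(\SL_2(\z[1/n]),\z)$ with a subgroup of index at most two in
$\prod_{p\mid n}\F_p^\times$. This replaces both the comparison with $\SL_2(\z[1/6n])$ and
the case-by-case study of extensions in \cite[\S6]{MRV}. We use no result of \cite{AN},
\cite{BE}, \cite{H} or \cite{MRV}. Nor do we need $K$-theory, spectral sequences, the
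Vaserstein--Liehl theorem, or the abelianization of $\SL_2(\z[1/n])$ for $n>1$. The one
deep input is the congruence subgroup property, on which \cite{H} and \cite{MRV} also rely.

Several ideas come from earlier work. The induction on primes, the maps $\delta_p$ and the
role of the surjectivity in Lemma~\ref{H2} go back to Hutchinson \cite[\S5]{H}. Theorem B
contains \cite[Theorem B]{MRV}, but its statement is not new either: Amorim, Picinini,
Ramos and Verissimo \cite[\S2]{APRV2} prove the inductive step for rings of $S$-integers,
using abelianizations computed in \cite{APRV1}. Lemma~\ref{H1} is a short form of the case
of that computation which we need. The papers \cite{H}, \cite{MRV} and \cite{APRV2} prove
the surjectivity by comparing spectral sequences. We instead push a central extension down
to a finite quotient, a device familiar from the congruence subgroup problem
(cf.\ \cite{BMS}, \cite{D}). The use of a real invariant together with residues is modelled
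on the calculations of Tate \cite[\S11]{Mi} and Moore \cite{Mo} over $\q$. Finally,
Lemma~\ref{euler} is in essence a calculation with the Dedekind--Rademacher homomorphism of
$\Gamma_0(p)$ (cf.\ \cite{Ma}).

The article is arranged as follows. Section~\ref{sec1} states the classical results that we
quote, and Section~\ref{sec2} defines the residues. Theorem B is proved in
Section~\ref{sec3}. Section~\ref{sec4} introduces the Euler number and proves Theorem C.
Theorem A is deduced in Section~\ref{sec5}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Classical results on \texorpdfstring{$\SL_2(\z[1/n])$}{SL2(Z[1/n])}}\label{sec1}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Put $G_n:=\SL_2(\z[1/n])$, so that $G_1=\SL_2(\z)$. The letters $p$, $q$, $r$ denote primes.
We write $H_i(G)$ for $H_i(G,\z)$, and $[g]$ for the class of $g\in G$ in $H_1(G)$. Let
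$E_{12}(a)$ and $E_{21}(a)$ be the upper and lower elementary matrices, and let
$T:=E_{12}(1)$.

For $N$ prime to $n$, the reduction map $G_n\arr\SL_2(\z/N)$ is surjective. We denote its
kernel by $\Gamma(n,N)$. Given a prime $p\nmid n$, put $\pi:=\diag(p,1)$ and
\[
\gamma':=\pi\gamma\pi^{-1}=\mtxx{a}{pb}{c/p}{d}\qquad\text{for}\quad\gamma=\mtxx abcd.
\]
The group $\Gamma_0(n,p):=G_n\cap\pi^{-1}G_n\pi$ consists of the $\gamma\in G_n$ with
$p\mid c$. It carries the character
\[
\varepsilon:\Gamma_0(n,p)\arr\F_p^\times,\qquad \gamma\mapsto a \bmod p.
\]
As usual, $\Gamma_0(p):=\Gamma_0(1,p)$.

\begin{thm}[Ihara, Serre]\label{amalgam}
If $n\geq 1$ and $p\nmid n$, then $G_{pn}=G_n\ast_{\Gamma_0(n,p)}\pi^{-1}G_n\pi$.
\end{thm}
\begin{proof}
See \cite[Chap.~II, \S1.4]{S2}.
\end{proof}

\begin{thm}[Mennicke, Serre]\label{csp}
If $n>1$, then every non-central normal subgroup of $G_n$ contains $\Gamma(n,N)$ for some
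positive integer $N$ prime to $n$.
\end{thm}
\begin{proof}
See \cite[Proposition 2 and Theorem 2]{S1}, and also \cite{Me} for prime $n$.
\end{proof}

For a subgroup $G$ of $\SL_2(\R)$, let $\widetilde G$ be its preimage in the universal
cover $\widetilde{\SL}_2(\R)$. The kernel of the covering is central and infinite cyclic.
Let $t\in\widetilde G_1$ be the value at $s=1$ of the one-parameter subgroup lifting
$s\mapsto E_{12}(s)$.

\begin{prp}\label{modular}
{\rm (i)} We have $H_2(G_1)=0$. The group $H_1(G_1)$ is cyclic of order $12$, generated by
$[T]$, and every finite subgroup of $G_1$ injects into it.
\par {\rm (ii)} The commutator subgroup of $G_1$ contains $\Gamma(1,12)$.
\par {\rm (iii)} The group $H_1(\widetilde G_1)$ is infinite cyclic, generated by $[t]$.
The kernel of the covering has a generator $z$ with $[z]=12[t]$.
\end{prp}
\begin{proof}
Part (i) comes from the decomposition $G_1\simeq\z/4\ast_{\z/2}\z/6$; see
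\cite[Chap.~I, \S4]{S2} and \cite[Chap.~II, \S7]{B}. For (ii), see \cite[Chap.~1]{Ran} or
\cite{C}. For (iii), $\widetilde G_1$ is the braid group $\langle t,u\mid tut=utu\rangle$,
and $z=(tu)^6$; see \cite[\S10]{Mi}.
\end{proof}

\begin{prp}[Rademacher]\label{gens}
For $q=2,3,5,7,13$, the group $\Gamma_0(q)$ is generated by $T$ and $-I$ together with
$\nu_2$ elements of order $4$ and $\nu_3$ elements of order $3$, where, respectively,
\[
(\nu_2,\nu_3)=(1,0),\ (0,1),\ (2,0),\ (0,2),\ (2,2).
\]
\end{prp}
\begin{proof}
See \cite{Rad}. In geometric terms, $X_0(q)$ is a sphere with two cusps and $\nu_i$
elliptic points of order $i$ \cite[Propositions 1.40 and 1.43]{Sh}. So
$\Gamma_0(q)/\{\pm I\}$ is generated by loops around the elliptic points and the cusp
$\infty$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Mayer--Vietoris sequence and the residues}\label{sec2}
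%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $p\nmid n$. The amalgam of Theorem~\ref{amalgam} has a Mayer--Vietoris sequence
\cite[Chap.~II, \S7]{B}
\begin{equation}\label{MV}
H_2(G_n)\oplus H_2(\pi^{-1}G_n\pi)\arr H_2(G_{pn})\overset{\partial}{\larr}
H_1(\Gamma_0(n,p))\overset{\alpha}{\larr}H_1(G_n)^2,
\end{equation}
where $\alpha[\gamma]=([\gamma],[\gamma'])$. We regard $\varepsilon$ as a map on
$H_1(\Gamma_0(n,p))$ and define the \emph{residue at} $p$ by
\[
\delta_p:=\varepsilon\circ\partial:H_2(G_{pn})\arr\F_p^\times.
\]

A class in $H_2(G_n)$ thus has a residue at each prime factor of $n$. Suppose that it is
the image of a class $h\in H_2(G_m)$, where $m\mid n$. Then its residue at a prime
$p\mid m$ is $\delta_p(h)$, by the naturality of \eqref{MV}. Its residue at a prime
$p\mid (n/m)$ is trivial, by exactness. We use these two facts without further comment.

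\begin{lem}\label{onto}
For every prime $p$, the map $\delta_p:H_2(G_p)\arr\F_p^\times$ is surjective.
\end{lem}
\begin{proof}
Let $a\in\F_p^\times$, $a\neq1$. By \eqref{MV} with $n=1$, we need
$\gamma\in\Gamma_0(p)$ with $\varepsilon(\gamma)=a$ and $\alpha[\gamma]=0$.
If $p>3$, choose $\gamma\in G_1$ congruent to $\diag(a,a^{-1})$ modulo $p$ and to $I$
modulo $12$. Then $\gamma$ and $\gamma'$ lie in $\Gamma(1,12)$, and
Proposition~\ref{modular}(ii) applies. If $p=3$, take $\gamma=-T^6$. Then
$\gamma'=-T^{18}$, and $\alpha[\gamma]=0$ because $[-I]=6[T]$ by
Proposition~\ref{modular}(i).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The first and second homology of
\texorpdfstring{$\Gamma_0(n,p)$}{Gamma0(n,p)}}\label{sec3}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

For the next two lemmas, fix $n>1$ and an odd prime $p\nmid n$. Write $G:=G_n$ and
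$\Gamma:=\Gamma_0(n,p)$. The commutator subgroup $K$ of $\Gamma(n,p)$ is normal in $G$. It
is not central, as it contains the commutator of $E_{12}(p)$ and $E_{21}(p)$. By
Theorem~\ref{csp}, it contains a subgroup $L:=\Gamma(n,p^jM)$ with $M$ prime to $pn$, and
we may take $j\geq2$. The Chinese remainder theorem gives
\[
G/L=S\times R,\qquad \Gamma/L=B\times R,
\]
where $S:=\SL_2(\z/p^j)$, $R:=\SL_2(\z/M)$, and $B\se S$ consists of the matrices that are
upper triangular modulo $p$. Both lemmas reduce to statements about these finite groups.

\begin{lem}\label{H1}
The character $\varepsilon$ is injective on $\ker\alpha\se H_1(\Gamma)$.
\end{lem}
\begin{proof}
Let $\xi\in\ker\alpha$ with $\varepsilon(\xi)=1$. Since $L\se[\Gamma,\Gamma]$, we have
$H_1(\Gamma)=H_1(B)\oplus H_1(R)$. The projection to $H_1(R)$ factors through $H_1(G)$, so
it kills $\xi$. Thus $\xi$ is the class of a matrix in $B$ whose first column $(a,c)$
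satisfies $a\equiv1$ and $c\equiv0\pmod p$.

Consider the elements $x:=E_{12}(1)$ and $y:=E_{21}(p)$ of $B$. Left multiplication by
suitable powers of $y$, $x$ and $y$, in turn, changes the first column as follows:
\[
(a,c)\mapsto(a,p)\mapsto(1,p)\mapsto(1,0).
\]
The resulting matrix is a power of $x$. So $\xi$ is a combination of $[x]$ and $[y]$.
Conjugation by $\diag(2,1/2)^{\pm1}\in B$ takes $x$ to $x^4$ and $y$ to $y^4$, respectively.
Hence $3[x]=3[y]=0$. As $x$ and $y$ have $p$-power order, this gives $\xi=0$ when $p>3$.

If $p=3$, let $\theta$ be the composite of the surjections
$G\arr\PSL_2(\F_3)\simeq A_4\arr\z/3$. The homomorphism
$\gamma\mapsto(\theta(\gamma),\theta(\gamma'))$ on $\Gamma$ factors through $\alpha$, so it
kills $\xi$. It also factors through $B$, since it depends only on $\gamma$ modulo $9$. It
sends $x$ to $(\pm1,0)$ and $y$ to $(0,\pm1)$, so again $\xi=0$.
\end{proof}

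\begin{lem}\label{H2}
The map $H_2(\Gamma)\arr H_2(G)$ is surjective.
\end{lem}
\begin{proof}
We begin with the finite quotients. For a prime $\ell\neq p$, a Sylow $\ell$-subgroup of
$S$ embeds in $\SL_2(\F_p)$. It is therefore cyclic or generalized quaternion, and its
second homology vanishes \cite[Chap.~VI, \S9]{B}. By transfer, $H_2(S)$ is a $p$-group.
Since $[S:B]=p+1$, transfer also shows that $H_2(B)\arr H_2(S)$ is surjective. So is
$H_1(B)\arr H_1(S)$, because $[T]$ generates $H_1(S)$. By the K\"unneth formula,
\begin{equation}\label{finite}
H_2(B\times R)\arr H_2(S\times R)\quad\text{is surjective.}
\end{equation}

For any group $X$ we have $H^2(X,\q/\z)=\mathrm{Hom}(H_2(X),\q/\z)$. Hence, for a subgroup
$Y\se X$, the map $H_2(Y)\arr H_2(X)$ is surjective if and only if every central extension
of $X$ by $\q/\z$ that splits over $Y$ is split.

So let $\EE\arr G$ be a central extension by $\q/\z$, with a splitting $s:\Gamma\arr\EE$
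over $\Gamma$. The preimage of $\Gamma(n,p)$ is the normal subgroup
$s(\Gamma(n,p))\times\q/\z$ of $\EE$. Its commutator subgroup $s(K)$ is therefore normal in
$\EE$. So is $s(L)$, being the intersection of $s(K)$ with the preimage of $L$. Now
$\EE/s(L)$ is a central extension of $S\times R$ by $\q/\z$ that splits over $B\times R$.
By \eqref{finite} it is split, and hence so is its pullback $\EE$.
\end{proof}

We can now prove Theorem B.

\begin{thm}\label{loc}
Let $n$ be square-free, and let $m>1$ be a divisor of $n$ with $n/m$ odd. Then the
following sequence is exact:
\[
H_2(G_m)\larr H_2(G_n)\overset{(\delta_p)}{\larr}\prod_{p\mid (n/m)}\F_p^\times\larr1.
\]
\end{thm}
\begin{proof}
By Lemma~\ref{onto}, the image of $H_2(G_p)$ in $H_2(G_n)$ maps onto the factor
$\F_p^\times$. This gives exactness on the right.

For exactness in the middle we may remove the prime factors of $n/m$ one at a time, so let
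$n=pm$. We apply the two lemmas to $\Gamma:=\Gamma_0(m,p)$. By Lemma~\ref{H1} and
\eqref{MV}, $\ker\delta_p=\ker\partial$ is the sum of the images of $H_2(G_m)$ and
$H_2(\pi^{-1}G_m\pi)$. By Lemma~\ref{H2}, $H_2(\Gamma)$ maps onto $H_2(G_m)$. Conjugation
by $\left(\begin{smallmatrix}0&1\\p&0\end{smallmatrix}\right)$ interchanges $G_m$ and
$\pi^{-1}G_m\pi$ and preserves their intersection $\Gamma$. So $H_2(\Gamma)$ maps onto
$H_2(\pi^{-1}G_m\pi)$ as well. The two images in $H_2(G_n)$ therefore coincide, and
$\ker\delta_p$ is the image of $H_2(G_m)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Euler number and the second homology of
\texorpdfstring{$\SL_2(\z[1/p])$}{SL2(Z[1/p])}}\label{sec4}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The five-term exact sequence \cite[Chap.~VII, Corollary 6.4]{B} of the central extension
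$\widetilde G_n\arr G_n$ contains the segment
\begin{equation}\label{five}
H_2(G_n)\overset{e}{\larr}\z\larr H_1(\widetilde G_n),
\end{equation}
where the second map sends $1$ to $[z]$. We call $e$ the \emph{Euler number} and denote its
kernel by $W_n$. By naturality, the maps $H_2(G_m)\arr H_2(G_n)$, for $m\mid n$, preserve
Euler numbers.

\begin{lem}\label{euler}
For every prime $p$, some class in $H_2(G_p)$ has Euler number $(p-1)/\gcd(p-1,12)$.
\end{lem}
\begin{proof}
Let $k\in\{1,2,3,4\}$ divide $p-1$. Then $\Gamma_0(p)$ has an element $\gamma$ of order
$k$. For $k\leq2$ take $\pm I$. For $k=3$ or $4$, choose an integer $a$ of order $k$ modulo
$p$ and take, respectively,
\[
\mtxx{a}{1}{-a^2-a-1}{-a-1}\qquad\text{or}\qquad\mtxx{a}{1}{-a^2-1}{-a}.
\]
The group $\langle\gamma\rangle$ is conjugate in $\SL_2(\R)$ to a subgroup of $\SO(2)$, and
the preimage of $\SO(2)$ in the universal cover is isomorphic to $\R$. So the preimage of
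$\langle\gamma\rangle$ is infinite cyclic, with a generator $g$ such that $g^k=z$.

Conjugation by a lift of $\pi/\sqrt p\in\SL_2(\R)$ is an automorphism $\varphi$ of
$\widetilde G_p$ with $\varphi(z)=z$ and $\varphi(t)=t^p$. Since $\gamma$ and $\gamma'$
lie in $G_1$, both $g$ and $\varphi(g)$ are $k$-th roots of $z$ in $\widetilde G_1$. By
Proposition~\ref{modular}(iii),
\[
[g]=\tfrac{12}{k}[t]\qquad\text{and}\qquad[\varphi(g)]=\tfrac{12}{k}[t]
\]
in $H_1(\widetilde G_1)$, and hence in $H_1(\widetilde G_p)$. Applying $\varphi$ to the
first relation gives $[\varphi(g)]=\frac{12}{k}p[t]$. Thus in $H_1(\widetilde G_p)$ we have
\[
0=\tfrac{12}{k}(p-1)[t]=\tfrac{p-1}{k}[z].
\]
By \eqref{five}, $(p-1)/k$ lies in the image of $e$. Finally, the greatest common divisor
of these numbers $(p-1)/k$ is $(p-1)/\gcd(p-1,12)$.
\end{proof}

The following is Theorem C.

\begin{thm}\label{base}
Let $q\in\{2,3,5,7,13\}$. Then $e:H_2(G_q)\arr\z$ is surjective, and $\delta_q$ maps $W_q$
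isomorphically onto the group of squares $(\F_q^\times)^2$.
\end{thm}
\begin{proof}
Since $q-1$ divides $12$, Lemma~\ref{euler} shows that $e$ is surjective.

Let $\sigma$ be conjugation by $\diag(-1,1)$. It preserves $\varepsilon$ and each factor of
the amalgam for $G_q$, so $\delta_q\circ\sigma_\ast=\delta_q$. It acts on $\SO(2)$ by
inversion, so its lift to the universal cover inverts $z$, and $e\circ\sigma_\ast=-e$.
Hence, for any $h\in H_2(G_q)$, the class $h+\sigma_\ast h$ lies in $W_q$ and has residue
$\delta_q(h)^2$. By Lemma~\ref{onto}, $\delta_q(W_q)$ contains $(\F_q^\times)^2$. It remains
to show that $|W_q|\leq|(\F_q^\times)^2|$.

As $H_2(G_1)=0$, the map $\partial$ identifies $H_2(G_q)$ with
$\ker\alpha\se H_1(\Gamma_0(q))$. Let $F$ be the finite subgroup of $H_1(\Gamma_0(q))$
spanned by the generators of finite order in Proposition~\ref{gens}. The group
$H_1(\Gamma_0(q))$ is generated by $[T]$ and $F$, and it is infinite because $e\neq0$. So
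it equals $\z[T]\oplus F$. It follows that $H_2(G_q)$ has rank one and that $W_q$ is
finite. Therefore $W_q\se F\cap\ker\alpha$, and $|W_q|\leq|F|/|\alpha(F)|$.

An element of order $4$ has square $-I$, so $|F|\leq2^{1+\nu_2}3^{\nu_3}$. By
Proposition~\ref{modular}(i), $|\alpha(F)|$ is divisible by the order of each generator of
finite order. This gives the bounds
\[
\begin{array}{r|ccccc}
q & 2&3&5&7&13\\ \hline
|F|\leq & 4&6&8&18&72\\
|\alpha(F)|\geq & 4&6&4&6&12\\
|W_q|\leq & 1&1&2&3&6
\end{array}
\]
and in each column the last entry is $|(\F_q^\times)^2|$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The second homology of
\texorpdfstring{$\SL_2(\z[1/n])$}{SL2(Z[1/n])}}\label{sec5}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We finish by proving Theorem A in a slightly more precise form.

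\begin{thm}\label{main}
Let $n$ be a square-free positive integer with a prime factor in $\{2,3,5,7,13\}$. Then
$H_2(G_n)\simeq\z\oplus W_n$, and the residues define an injective map
\[
\delta:W_n\arr P:=\prod_{p\mid n}\F_p^\times.
\]
\par {\rm (i)} If $n$ is even, then $\delta$ is an isomorphism.
\par {\rm (ii)} If $n$ is odd, then the image of $\delta$ has index two. If $r$ is a prime
factor of $n$ for which the power of $2$ dividing $r-1$ is least, then
\[
W_n\simeq\z/((r-1)/2)\oplus\bigoplus_{p\mid (n/r)}\z/(p-1).
\]
\end{thm}
\begin{proof}
Let $q$ be the least of the five primes that divides $n$, so that $n/q$ is odd. By
Theorem~\ref{base}, $e$ is surjective on $H_2(G_q)$, and hence on $H_2(G_n)$. Thus
$H_2(G_n)\simeq\z\oplus W_n$. Moreover, any class in $H_2(G_n)$ can be moved into $W_n$ by
subtracting a class that comes from $H_2(G_q)$. So the sequence of Theorem~\ref{loc}
restricts to an exact sequence
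\[
W_q\arr W_n\arr\prod_{p\mid (n/q)}\F_p^\times\arr1.
\]
By Theorem~\ref{base}, it follows that $\delta$ is injective and that its image $V$
satisfies
\[
V\cap\F_q^\times=(\F_q^\times)^2,\qquad V\cdot\F_q^\times=P,
\]
where each $\F_p^\times$ is viewed as a subgroup of $P$. Hence
$P/V\simeq\F_q^\times/(\F_q^\times)^2$. This proves (i) and the first assertion of (ii).

Now let $n$ be odd. We claim that $\F_r^\times\not\se V$. This is known if $r=q$, so let
$r\neq q$. Since $8\nmid q-1$, the choice of $r$ gives $8\nmid r-1$. By Lemma~\ref{euler},
some $h_r\in H_2(G_r)$ has odd Euler number. Choose $h_q\in H_2(G_q)$ with the same Euler
number. By Lemma~\ref{onto} and Theorem~\ref{base}, $\delta_q$ induces a surjection
\[
\z\simeq H_2(G_q)/W_q\arr\F_q^\times/(\F_q^\times)^2\simeq\z/2.
\]
So $\delta_q(h_q)$ is not a square, that is, $\delta_q(h_q)\notin V$. On the other hand,
the difference of the images of $h_q$ and $h_r$ in $H_2(G_n)$ lies in $W_n$, so
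$\delta_q(h_q)\delta_r(h_r)^{-1}\in V$. Hence $\delta_r(h_r)\notin V$, which proves the
claim.

Thus $V\cap\F_r^\times=(\F_r^\times)^2$, and a generator $\zeta$ of the Sylow $2$-subgroup
of $\F_r^\times$ does not lie in $V$. For each prime $p\mid (n/r)$, let $g_p$ generate
$\F_p^\times$. Since $V$ has index two, one of $g_p$ and $\zeta g_p$ lies in $V$. This
element has order $p-1$, because the order of $\zeta$ divides $p-1$ by the choice of $r$.
These elements define a section of the projection
$V\arr\prod_{p\mid (n/r)}\F_p^\times$, whose kernel is $(\F_r^\times)^2$. Therefore
\[
W_n\simeq V\simeq(\F_r^\times)^2\times\prod_{p\mid (n/r)}\F_p^\times.\qedhere
\]
\end{proof}

\end{document}
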